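\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\vskip 4mm}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\udim}{\operatorname{udim}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
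\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\def\ot{\otimes}
\def\ol{\overline}

\begin{document}
\title{Wandering actions, modular fixed rings\\ and the Krull dimension of finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Krull dimension is not preserved by finite extensions of noetherian rings. In every positive characteristic, we construct affine noetherian domains $S\subset R$, with $R$ finitely generated projective over $S$ on both sides, such that the Krull dimension of $S$ exceeds that of $R$ by any prescribed positive integer. The ring $R$ is simple, $S$ is the fixed ring of an automorphism of prime order, and the extension is separable and Frobenius. In characteristic two, the dimensions can be one and two. A finite extension with these dimensions is also given in characteristic zero. The main tool is a bound for the Krull dimension of a skew group ring over a free abelian group that moves all torsion modules.
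\end{abstract}

\section{Introduction}\label{se:intro}
By the theorems of Cohen and Seidenberg, a commutative ring has the same Krull dimension as any subring over which it is a finitely generated module. For noncommutative noetherian rings, chains of prime ideals carry too little information, and one uses the Krull dimension of Rentschler and Gabriel \cite{RG}, which measures descending chains of right ideals. Call an extension of noetherian rings $S\subset R$ {\sl finite} if $R$ is finitely generated as a left and as a right $S$-module. Right ideals of $R$ are $S$-submodules, so $\Kdim R\le \Kdim S$, and the problem is the other inequality:

\begin{center}
{\em If $S\subset R$ is a finite extension of noetherian rings, is $\Kdim R=\Kdim S$?}
\end{center}

The answer is known to be positive in a number of situations. It is positive if $R$ is artinian, by Lenagan's Theorem \cite{Lenagan}, and if both rings are fully bounded, by Jategaonkar \cite{Jategaonkar}. Finite normalizing extensions are treated by Segal \cite{Segal} and Lemonnier \cite{Lemonnier}; see \cite[\S 10.1]{MR}. Equality also holds if $IR\cap S=I$ for all right ideals $I$ of $S$. This covers split extensions, and in particular fixed rings of groups of invertible order. Warfield \cite{Warfield} proved transfer theorems for the classical Krull dimension and for other properties, assuming that the trace ideal of $R$ in $S$ is all of $S$. In general, a positive answer would follow from the left-right symmetry of Krull dimension for noetherian bimodules, an old problem of the theory (see \cite[Appendix]{GW}). Observe, however, that the question above compares two {\sl right} Krull dimensions, so a ring or a bimodule with different dimensions on its two sides would not by itself answer it.

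We will show that the answer is negative, even for separable Frobenius extensions of affine domains. For every prime $p$ and every $m\ge 1$, there is a simple noetherian domain $R$ of characteristic $p$ with an automorphism of order $p$, such that the fixed ring $S$ is noetherian, $S\subset R$ is finite, and
$$\Kdim S=\Kdim R+m$$
(Theorem~\ref{th:main}). For $p=2$, all pairs $(\Kdim R,\Kdim S)=(n,n+m)$ with $1\le m\le n$ occur. In view of Lenagan's Theorem, $(1,2)$ is the smallest pair for which equality can fail.

The closest earlier example is that of Zalesskii and Neroslavskii \cite{ZN}, studied further by Lorenz \cite{Lorenz} and by Hodges and Osterburg \cite{HO}. In characteristic two, a simple quantum torus $B$ in two variables has an involution whose fixed ring $A$ has a one-dimensional module. Thus $A$ has more prime ideals than $B$, but both rings have Krull dimension one. We let a free abelian group $\Gamma$ act on such a pair $A\subset B$. The one-dimensional $A$-module is stable under $\Gamma$, so Krull dimension goes up when we pass from $A$ to the skew group ring $A*\Gamma$. If $\Gamma$ moves every torsion $B$-module, then it does not go up when we pass from $B$ to $B*\Gamma$. The principle that stable modules govern the Krull dimension of a skew Laurent extension is due to Hodges and McConnell \cite{HM} and to Goodearl and Lenagan \cite{GL}.

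In Section~\ref{se:wander}, we introduce wandering actions, and prove the form of this principle that we need for groups of arbitrary rank (Theorem~\ref{th:wander}). In Section~\ref{se:fixed}, we look at fixed rings for which the trace map is not surjective. The averaging argument of Maschke then works only modulo the image of the trace, and we show that this is enough to compare Krull dimensions if the cokernel of the trace is an artinian ring.

Section~\ref{se:ex} contains the examples. For quantum tori, we verify the wandering condition with the geometric invariant of Bieri and Strebel \cite{BS} and Brookes and Groves \cite{BG}, following an argument that Bergman \cite{Bergman} used for ideals of commutative group algebras. The groups $\Gamma$ come from units of number fields. We end with an example in characteristic zero, built from the enveloping algebra of $\mathfrak{sl}_2$ (Theorem~\ref{th:zero}).

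\section{Preliminaries}\label{se:prel}
Noetherian means left and right noetherian, and an affine algebra is a finitely generated algebra over a field. Modules are right modules, unless we say otherwise. The Krull dimension $\Kdim M=\Kdim_A M$ of a noetherian $A$-module $M$ is the deviation of its poset of submodules. Thus $\Kdim 0=-1$, and, for $\alpha\ge 0$, we have $\Kdim M\le\alpha$ if almost all factors of every descending chain of submodules have Krull dimension less than $\alpha$. We write $\Kdim A$ for $\Kdim_A A$. The following facts can be found in \cite[Chapter 6]{MR}.

\begin{itemize}
\item[(K1)] If there is a strictly increasing map of posets $\mathcal P\to\mathcal P_1\times\mathcal P_2$, then the deviation of $\mathcal P$ is at most the maximum of the deviations of $\mathcal P_1$ and $\mathcal P_2$.
\item[(K2)] $\Kdim M=\max\{\Kdim N,\Kdim M/N\}$ for $N\subset M$. In particular, $\Kdim M\le\Kdim A$ if $M$ is a finitely generated module over a noetherian ring $A$.
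\item[(K3)] If $M$ has an injective endomorphism with cokernel $N\ne0$, then $\Kdim M\ge\Kdim N+1$. In particular, a proper factor ring of a noetherian domain has strictly smaller Krull dimension.
\end{itemize}

The uniform dimension satisfies $\udim M\le\udim N+\udim M/N$. For a right ideal $I$ of a ring $B$ and $b\in B$, we put
$$(I:b)=\{c\in B~|~bc\in I\}.$$
By a quantum affine space, we mean an iterated skew polynomial ring over a field whose variables commute up to nonzero scalars. Such a ring is noetherian.

If a group $\Gamma$ acts on $B$, then $B*\Gamma=\bigoplus_\gamma B\gamma$ is the skew group ring, with $\gamma b=\gamma(b)\gamma$. If $B$ is noetherian and $\Gamma\cong\ZZ^m$, then $B*\Gamma$ is an iterated skew Laurent extension. It is noetherian, it is a domain if $B$ is a domain, and \cite[\S 6.5]{MR}
\begin{equation}\label{eq:laurent}
\Kdim B\le\Kdim B*\Gamma\le\Kdim B+m.
\end{equation}
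The next result is well known (see \cite[Chapter 2]{Montgomery}). We recall its short proof.

\begin{lemma}\label{le:simple}
Let a group $\Gamma$ act on a simple ring $B$, and assume that no $\gamma\ne1$ acts by an inner automorphism. Then $B*\Gamma$ is simple.
\end{lemma}

\begin{proof}
In a nonzero ideal, take a nonzero element whose support $X\subset\Gamma$ has minimal size. We can assume that $1\in X$. The coefficients of $1$ in the elements of the ideal supported in $X$ form a nonzero ideal of $B$, so our ideal contains an element $r=1+\sum_{\gamma\in X\setminus\{1\}}b_\gamma\gamma$. For $b\in B$, the element $br-rb$ has smaller support, hence $bb_\gamma=b_\gamma\gamma(b)$. If $b_\gamma\neq0$, then $Bb_\gamma=b_\gamma B$ is a nonzero ideal, so $b_\gamma$ is a unit and $\gamma$ is inner. Therefore $r=1$.
\end{proof}

\section{Wandering actions}\label{se:wander}
In this section, $B$ is a noetherian domain that is not a division ring, $\Gamma\cong\ZZ^m$ acts on $B$, with $m\ge1$, and $R=B*\Gamma$. Let $\mathcal I(B)$ be the set of right ideals of $B$ other than $0$ and $B$.

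\begin{definition}\label{de:wander}\rm
The action of $\Gamma$ is called {\em wandering} if there exists a map $s$ from $\mathcal I(B)$ to a poset with the descending chain condition such that
\begin{align}
s\bigl((I:b)\bigr)&\le s(I),\label{eq:w1}\\
s\bigl(\gamma(I)\bigr)&\ne s(I),\label{eq:w2}
\end{align}
for all $I\in\mathcal I(B)$, $b\in B\setminus I$ and $1\ne\gamma\in\Gamma$.
\end{definition}

\begin{remarks}\label{re:wander}\rm
1) We have $(I:b)\ne0$ by the Ore condition, and $B/(I:b)$ embeds in $B/I$. In our examples, $s(I)$ is a geometric support of the module $B/I$.\\
2) In a wandering action, no $\gamma\ne1$ is inner. Indeed, if $\gamma$ is conjugation by a unit $u$, then $\gamma(I)=(I:u^{-1})$ and $I=(\gamma(I):u)$, so $s(\gamma(I))=s(I)$ by \eqref{eq:w1}. Hence $R$ is simple if $B$ is simple, by Lemma~\ref{le:simple}.
\end{remarks}

\begin{proposition}\label{pr:induced}
Assume that the action is wandering, and let $N\neq 0$ be an $R$-module that is torsion over $B$. Then there exists $0\ne v\in N$ such that the sum of $B$-submodules $\sum_{\gamma\in\Gamma}vB\gamma$ is direct.
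\end{proposition}

\begin{proof}
Annihilators are taken in $B$. Choose $0\ne w\in N$ with $s_0=s(\Ann w)$ minimal. Since $\Ann(wb)=(\Ann w:b)$, it follows from \eqref{eq:w1} that $s(\Ann c)=s_0$ for all $0\ne c\in wB$. Let $C=vB$ be a uniform cyclic submodule of $wB$.

Suppose that the sum of the $C\gamma$ is not direct. Taking a minimal dependent subfamily and translating it, we find $\gamma_1,\dots,\gamma_r\ne1$ with
$$C'=C\cap(C\gamma_1\oplus\cdots\oplus C\gamma_r)\ne0.$$
The kernels of the projections $C'\to C\gamma_i$ have zero intersection. As $C'$ is uniform, one of these projections is injective. So there exist an index $i$ and nonzero $c,c'\in C$ such that
$$\Ann c=\Ann(c'\gamma_i)=\gamma_i^{-1}(\Ann c').$$
This contradicts \eqref{eq:w2}, since $s(\Ann c)=s_0=s(\Ann c')$.
\end{proof}

We can now improve the upper bound in \eqref{eq:laurent}. For $m=1$, compare with the formula of Goodearl and Lenagan \cite{GL}.

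\begin{theorem}\label{th:wander}
{\bf (Krull dimension for wandering actions)}
If the action of $\Gamma\cong\ZZ^m$ on $B$ is wandering, then
$$\Kdim B*\Gamma\le\max\{\Kdim B,\,m\}.$$
\end{theorem}

\begin{proof}
Fix an isomorphism $\ZZ^m\to\Gamma$, $a\mapsto\gamma^a$. We order $\NN^m$ first by the degree $|a|=\sum a_i$ and then lexicographically, and denote this order by $\preceq$. For a right ideal $I$ of $R$ and $a\in\NN^m$, let $\ell_a(I)$ be the set of coefficients $b_a$ of the elements
$$\sum_{c\in\NN^m,\ c\preceq a}b_c\gamma^c\in I.$$
This is a right ideal of $B$, and right multiplication by $\gamma^c$ shows that $\ell_a(I)\subset\ell_{a+c}(I)$ for $c\in\NN^m$. Every infinite sequence in $\NN^m$ has an infinite subsequence that is componentwise nondecreasing. Since $B$ is noetherian, there are only finitely many distinct $\ell_a(I)$. They have a largest member $\ell(I)$, and $\ell_a(I)=\ell(I)$ if all $a_i$ are large enough.

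Let $D$ be the quotient division ring of $B$. Then $D*\Gamma$ is the Ore localization of $R$ at $B\setminus\{0\}$, and $\Kdim D*\Gamma\le m$ by \eqref{eq:laurent}. By (K1), it suffices to show that the increasing map
$$I\mapsto\bigl(\ell(I),\ I(D*\Gamma)\bigr)$$
is strictly increasing. Suppose that $I\subsetneq I'$ have the same image, and put $N=I'/I$. For $d\geq 0$, let $N(d)$ be the image in $N$ of $I'\cap\bigoplus_{a\in\NN^m,\,|a|\le d}B\gamma^a$. We estimate the uniform dimension of the $B$-module $N(d)$ in two ways.

The order $\preceq$ gives a finite filtration of $N(d)$ with factors
$$\ell_a(I')\gamma^a/\ell_a(I)\gamma^a,\qquad |a|\le d.$$
Such a factor has the same lattice of $B$-submodules as $\ell_a(I')/\ell_a(I)$. So the uniform dimensions of all factors are bounded by one number $u$. Since $\ell(I)=\ell(I')$, there is a number $t$ such that the factor vanishes whenever all $a_i\ge t$. Hence
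\begin{equation}\label{eq:upper}
\udim N(d)\le umt\,(d+1)^{m-1}.
\end{equation}

On the other hand, $N$ is torsion over $B$, because $I(D*\Gamma)=I'(D*\Gamma)$. Take $v\in N$ as in Proposition~\ref{pr:induced}. Replacing $v$ by a suitable $v\gamma$, we can assume that $v\in N(d_0)$ for some $d_0$. Then $N(d+d_0)$ contains $\bigoplus_{a\in\NN^m,\,|a|\le d}vB\gamma^a$, so
$$\udim N(d+d_0)\ge\binom{d+m}{m}.$$
For large $d$, this contradicts \eqref{eq:upper}.
\end{proof}

\section{Fixed rings and the trace map}\label{se:fixed}
Let $G$ be a finite group acting on a ring $B$, and put
$$A=B^G,\qquad \tr(b)=\sum_{g\in G}g(b),\qquad J=\tr(B).$$
The trace is an $A$-bimodule map, so $J$ is an ideal of $A$. If a group $\Gamma$ acts on $B$ and commutes with $G$, then $G$ acts on the coefficients of $R=B*\Gamma$, and the fixed ring is $S=A*\Gamma$. We begin with a standard fact from noncommutative Galois theory (cf.\ \cite[Chapter 2]{Montgomery}). It needs no assumption on the order of $G$.

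\begin{proposition}\label{pr:galois}
Assume that $B$ is simple, and that no $1\ne g\in G$ is inner on $B$. Then $R$ is finitely generated and projective as a left and as a right $S$-module, and $S\subset R$ is a separable Frobenius extension.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:simple}, the element $\sum_g g$ generates $B*G$ as an ideal. Hence there exist $x_i,y_i\in B$ with $\sum_ix_i\bigl(\sum_g g\bigr)y_i=1$, that is,
$$\sum_ix_i\,g(y_i)=\delta_{g,1}\qquad(g\in G).$$
Applying $g$ to the equation for $g^{-1}$, we also find $\sum_i g(x_i)y_i=\delta_{g,1}$. It follows that
$$r=\sum_ix_i\tr(y_ir)=\sum_i\tr(rx_i)y_i$$
for all $r\in R$. These formulas give dual bases on both sides, and say that $(\tr,\sum_ix_i\ot_Sy_i)$ is a Frobenius system. They imply that
$$\sum_i rx_i\ot_Sy_i=\sum_{i,j}x_j\ot_S\tr(y_jrx_i)y_i=\sum_jx_j\ot_Sy_jr.$$
Since $\sum_ix_iy_i=1$, the extension is separable.
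\end{proof}

If $J=A$, then every right ideal $I$ of $A$ can be recovered from $IB$ by averaging. In general, averaging only recovers $IJ$. Our next result gives a condition under which this loss does not affect Krull dimension.

\begin{theorem}\label{th:maschke}
{\bf (Averaging modulo the image of the trace)}
Assume that $A$ and $B$ are noetherian, and that $A/J$ is right artinian. Then $\Kdim A\le\Kdim B$.
\end{theorem}

\begin{proof}
For every right ideal $I$ of $A$, we have
\begin{equation}\label{eq:trace}
\tr(IB)=IJ\subset I.
\end{equation}
The module $I/IJ$ is finitely generated over $A/J$, hence artinian. We prove by induction on $\alpha\ge0$ that, for right ideals $I\subset I'$ of $A$,
$$\Kdim_B(I'B/IB)\le\alpha\quad\Longrightarrow\quad\Kdim_A(I'/I)\le\alpha.$$
Take a chain $I'\supset I_1\supset I_2\supset\cdots\supset I$. Then $\Kdim_B(I_jB/I_{j+1}B)<\alpha$ for all $j$ from some $j_0$ on. If $\alpha>0$, the induction hypothesis gives $\Kdim_A(I_j/I_{j+1})<\alpha$ for $j\geq j_0$. If $\alpha=0$, then $I_jB=I_{j_0}B$ for $j\ge j_0$. By \eqref{eq:trace}, these $I_j$ lie between $I_{j_0}J$ and $I_{j_0}$, so the chain stops. The Theorem is the case $I=0$, $I'=A$.
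\end{proof}

\begin{remark}\label{re:maschke}\rm
For the extension $S\subset R$, the cokernel of the trace is $(A/J)*\Gamma$. In the examples below, $A/J$ is a field $k$ and $(A/J)*\Gamma$ is a Laurent polynomial ring over $k$. So Theorem~\ref{th:maschke} applies to $A\subset B$, but not to $S\subset R$.
\end{remark}

\section{Examples and applications}\label{se:ex}
\subsubsection*{Quantum tori}
Let $k$ be a field, and let $q\in k^*$ be an element of infinite order. Let $L\cong\ZZ^{2n}$, with $n\ge1$, and let $\omega:\ L\times L\to\ZZ$ be an alternating form that is nondegenerate over $\QQ$. The associated quantum torus is
$$B=\bigoplus_{x\in L}ke_x,\qquad e_xe_y=q^{\omega(x,y)}e_{x+y}.$$
It is an iterated skew Laurent extension of $k$, hence a noetherian domain. Conjugation by $e_y$ multiplies $e_x$ by $q^{2\omega(y,x)}$, and distinct $x$ give distinct characters of $L$. So every nonzero ideal contains some $e_x$, and $B$ is simple.

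Brookes \cite[Theorem A]{Brookes} proved the following conjecture of McConnell and Pettit \cite{MP}: the Krull dimension of a twisted group algebra of a finitely generated free abelian group is the maximal rank of a subgroup that spans a commutative subalgebra. In our case, these are the isotropic subgroups, so
\begin{equation}\label{eq:brookes}
\Kdim B=n.
\end{equation}

The group $\Aut(L,\omega)$ acts on $B$ by $\gamma(e_x)=e_{\gamma x}$. Put $L^*_\RR=\Hom(L,\RR)$. For $0\ne\chi\in L_\RR^*$, we call $0\neq f\in B$ {\em $\chi$-monic} if $\chi$ attains its maximum on $\supp f\subset L$ at exactly one point. For $I\in\mathcal I(B)$, let
$$\Delta(I)=\{0\ne\chi\in L^*_\RR~|~I\text{ contains no $\chi$-monic element}\}.$$
Up to conventions, this is the invariant of $B/I$ studied in \cite{BS} and \cite{BG}. The next Lemma is essentially contained in these papers; we prove it in the form that we need. A subspace of $L^*_\RR$ is called rational if it is spanned by elements of $\Hom(L,\QQ)$.

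\begin{lemma}\label{le:delta}
Let $I\in\mathcal I(B)$.\\
1) $\Delta(I)$ is contained in a finite union of rational hyperplanes.\\
2) $\Delta(I)\ne\emptyset$.\\
3) $\Delta\bigl((I:b)\bigr)\subset\Delta(I)$ for all $b\in B\setminus I$.
\end{lemma}

\begin{proof}
1) Take $0\ne f\in I$. Then $f$ is $\chi$-monic, unless $\chi(x-y)=0$ for two distinct $x,y\in\supp f$.

For the other statements, observe that a $\chi$-monic element can be normalized by right multiplication with a unit. So, if $0\neq\chi\notin\Delta(I)$, then $I$ contains an element $1-c$ with $\chi<0$ on $\supp c$.

2) Suppose that $\Delta(I)=\emptyset$, and fix a Euclidean scalar product on $L\ot\RR$. By compactness of the unit sphere, there exist $1-c_1,\dots,1-c_r\in I$ and $\eta>0$ with the following property: for every unit vector $u$, there is an $i$ such that $\langle u,y\rangle\le-\eta$ for all $y\in\supp c_i$. Let $\rho$ bound the lengths of the vectors in these supports. Take $x\in L$ with $|x|>\rho^2/(2\eta)$, and choose $i$ for $u=x/|x|$. Then
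$$|x+y|^2\le|x|^2-2\eta|x|+\rho^2<|x|^2\qquad(y\in\supp c_i).$$
Now $e_x\equiv c_ie_x$ modulo $I$. By induction on the length of $x$, the space $B/I$ is spanned by the images of the $e_x$ with $|x|\le\rho^2/(2\eta)$. This is impossible, as a simple algebra of infinite dimension has no nonzero module of finite dimension.

3) Let $0\neq\chi\notin\Delta(I)$, and take $1-c\in I$ as above. Choose $z\in L$ such that $\chi<0$ on $\supp(be_z)$, and put $Y=\supp c\cup\supp(be_z)$. Let $Q$ be the subalgebra of $B$ generated by the $e_y$ with $y\in Y$, and let $\mathfrak m$ be the ideal of $Q$ generated by these elements. Then $\chi<0$ on the support of every element of $\mathfrak m$. The Rees ring $\bigoplus_i\mathfrak m^iX^i\subset Q[X]$ is generated by the $e_y$ and the $e_yX$. So it is a factor of a quantum affine space, and is noetherian. Therefore the Artin--Rees Lemma holds for $\mathfrak m$ and finitely generated $Q$-modules.

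Let $M=(1+I)Q\subset B/I$. Since $c\in\mathfrak m$, we have $M=M\mathfrak m$. The element $v=be_z+I$ lies in $M$, and, for large $i$,
$$vQ=vQ\cap M\mathfrak m^i\subset v\mathfrak m.$$
Thus $v(1-c')=0$ for some $c'\in\mathfrak m$, and $e_z(1-c')$ is a $\chi$-monic element of $(I:b)$.
\end{proof}

We call $\gamma\in\Aut(L)$ {\em irreducible} if $0$ and $L\ot\QQ$ are the only $\gamma$-stable subspaces of $L\ot\QQ$. The proof of the next result follows Bergman \cite{Bergman}.

\begin{proposition}\label{pr:torus}
Let $\Gamma\cong\ZZ^m$ be a subgroup of $\Aut(L,\omega)$ in which every $\gamma\ne1$ is irreducible. Then the action of $\Gamma$ on $B$ is wandering.
\end{proposition}

\begin{proof}
The finite unions of rational subspaces of $L^*_\RR$ are closed under finite intersections, and satisfy the descending chain condition because they are Zariski closed. Let $s(I)$ be the smallest such union containing $\Delta(I)$. Then \eqref{eq:w1} follows from part 3) of Lemma~\ref{le:delta}. By parts 1) and 2), $s(I)$ is a nonempty finite union of proper nonzero rational subspaces.

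An element $f$ is $\chi$-monic if and only if $\gamma(f)$ is $(\chi\circ\gamma^{-1})$-monic. So $s(\gamma(I))$ is the image of $s(I)$ under $\chi\mapsto\chi\circ\gamma^{-1}$. If $s(\gamma(I))=s(I)$, then $\gamma$ permutes the finitely many maximal subspaces in $s(I)$, and a power $\gamma^j$, with $j\ge1$, stabilizes one of them. Then $\gamma^j$ stabilizes its annihilator in $L\ot\QQ$, which is proper and nonzero. Hence $\gamma^j=1$, and $\gamma=1$. This proves \eqref{eq:w2}.
\end{proof}

\subsubsection*{Modular fixed rings of quantum tori}
We keep the above notation, and now assume that $k$ has characteristic $p>0$.

\begin{definition}\label{de:datum}\rm
A {\em datum of type $(p,n,m)$} consists of a lattice $(L,\omega)$ of rank $2n$ as above, an element $\sigma\in\Aut(L,\omega)$ of order $p$, and a subgroup $\Gamma\cong\ZZ^m$ of $\Aut(L,\omega)$ commuting with $\sigma$, such that\\
(D1) $\sigma$ fixes no nonzero element of $L$;\\
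(D2) $L$ has a $\sigma$-stable isotropic subgroup $L_0$ of rank $n$;\\
(D3) every $1\ne\gamma\in\Gamma$ is irreducible.
\end{definition}

Fix such a datum, and put $G=\langle\sigma\rangle$ and $A=B^G$. By (D1), all $G$-orbits in $L\setminus\{0\}$ have $p$ elements. So $A$ has a basis consisting of $1$ and the orbit sums $\tr(e_x)$, with $x\ne0$. Since $\tr(1)=p=0$, the ideal $J=\tr(B)$ is spanned by these orbit sums, and
\begin{equation}\label{eq:augment}
A=k\oplus J,\qquad A/J\cong k.
\end{equation}

\begin{lemma}\label{le:noeth}
$A$ is an affine noetherian $k$-algebra.
\end{lemma}

\begin{proof}
Fix a $G$-invariant Euclidean norm on $L\ot\RR$. By (D1), there is a $\delta$, with $0<\delta\le2$, such that $|gx-x|\ge\delta|x|$ for all $x$ and all $1\ne g\in G$. By compactness, there is a finite $G$-stable set $\Phi\subset\Hom(L,\QQ)$ of forms of norm at most $1$ such that every unit vector $x$ satisfies $\varphi(x)>1-\delta^2/8$ for some $\varphi\in\Phi$. The rational polyhedral cones
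$$C_\varphi=\{x\in L\ot\RR~|~\varphi(x)\ge\psi(x)\text{ for all }\psi\in\Phi\}$$
cover $L\ot\RR$. If $v_\varphi$ is the vector representing $\varphi$, then a unit vector $x\in C_\varphi$ satisfies $|x-v_\varphi|^2\le2-2\varphi(x)<\delta^2/4$. Two unit vectors in $C_\varphi$ are therefore at distance less than $\delta$. It follows that $C_\varphi$ contains at most one point of each $G$-orbit.

Multiplying $\Phi$ by a positive integer, we can assume that $\Phi\subset\Hom(L,\ZZ)$. The function $\|x\|=\max_{\varphi}\varphi(x)$ is subadditive, $G$-invariant, and positive for $x\ne0$. Give $e_x$ filtration degree $\|x\|$. Then $\gr B$ has a basis $\{\ol e_x\}$, with
$$\ol e_x\ol e_y=\begin{cases}q^{\omega(x,y)}\ol e_{x+y}&\text{if }\|x+y\|=\|x\|+\|y\|,\\ 0&\text{otherwise.}\end{cases}$$
Let $B_\varphi\subset B$ be the span of the $e_x$ with $x\in C_\varphi\cap L$. By Gordan's Lemma, it is a factor of a quantum affine space, hence noetherian. Two elements $x,y\in L$ both lie in $C_\varphi$ if and only if $x+y\in C_\varphi$ and $\|x+y\|=\|x\|+\|y\|$. Therefore we have an algebra map $\pi_\varphi:\ \gr B\to B_\varphi$, sending $\ol e_x$ to $e_x$ if $x\in C_\varphi$, and to $0$ otherwise.

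For the induced filtration, $\gr A\subset\gr B$ is spanned by $1$ and the orbit sums. For $0\neq x\in C_\varphi\cap L$, the map $\pi_\varphi$ sends the orbit sum of $\ol e_x$ to $e_x$, so $\pi_\varphi(\gr A)=B_\varphi$. The kernels of the $\pi_\varphi$ have zero intersection. Hence $\gr A$ embeds, as a left and right module over itself, in a finite direct sum of noetherian factor rings, and $\gr A$ is noetherian. It is connected graded, so it is also affine. Both properties pass to $A$.
\end{proof}

\begin{theorem}\label{th:datum}
Consider a datum of type $(p,n,m)$, with $1\le m\le n$, and put
$$R=B*\Gamma,\qquad S=R^G=A*\Gamma.$$
1) $R$ and $S$ are affine noetherian domains, and $R$ is simple.\\
2) $R$ is finitely generated and projective over $S$ on both sides, and $S\subset R$ is separable and Frobenius.\\
3) $\Kdim R=n$ and $\Kdim S=n+m$. The left Krull dimensions have the same values.
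\end{theorem}

\begin{proof}
1) follows from Lemma~\ref{le:noeth}, Proposition~\ref{pr:torus} and Remarks~\ref{re:wander}.

2) The units of $B$ are the nonzero scalar multiples of the $e_x$, so inner automorphisms of $B$ preserve every line $ke_x$. Thus no $1\ne g\in G$ is inner, and Proposition~\ref{pr:galois} applies.

3) Theorem~\ref{th:wander}, Proposition~\ref{pr:torus} and \eqref{eq:brookes} give $\Kdim R\le\max\{n,m\}=n$. Theorem~\ref{th:maschke} and \eqref{eq:augment} give $\Kdim A\le n$, so $\Kdim S\le n+m$ by \eqref{eq:laurent}.

For the lower bounds, take a basis $x_1,\dots,x_n$ of the subgroup $L_0$ in (D2), and put $u_i=e_{x_i}$. The span $P$ of the $e_x$ with $x\in L_0$ is the commutative Laurent polynomial ring $k[u_1^{\pm1},\dots,u_n^{\pm1}]$, and $R$ is a free left $P$-module. For $0\le i\le n$, let
$$\mathfrak p_i=(u_1-1,\dots,u_i-1)\subset P,\qquad N_i=(P/\mathfrak p_i)\ot_PR=R/\mathfrak p_iR\ne0.$$
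For $i<n$, left multiplication by $u_{i+1}-1$ gives an exact sequence
$$0\to N_i\to N_i\to N_{i+1}\to0$$
of $R$-modules, which are also finitely generated $S$-modules. Applying (K3) over $R$, we find $\Kdim R\ge n$. Applying (K2) and (K3) over $S$, we find
\begin{equation}\label{eq:lower}
\Kdim S\ge\Kdim_SN_0\ge n+\Kdim_SN_n.
\end{equation}

Consider the linear form
$$\lambda:\ B\to k,\qquad \lambda\Bigl(\sum_{y\in L}b_ye_y\Bigr)=\sum_{y\in L_0}b_y.$$
It vanishes on the elements $(e_x-1)e_y$ with $x\in L_0$ and $y\in L$, and these span $\mathfrak p_nB$. It also vanishes on $J$, since an orbit in $L\setminus\{0\}$ has $p$ elements, and is either contained in $L_0$ or disjoint from it. As $\lambda(1)=1$, it follows from \eqref{eq:augment} that $A\cap\mathfrak p_nB\subset J$. Hence
$$S\cap\mathfrak p_nR=\bigoplus_{\gamma\in\Gamma}(A\cap\mathfrak p_nB)\gamma\subset\bigoplus_{\gamma\in\Gamma}J\gamma=JS.$$
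So the $S$-submodule $S/(S\cap\mathfrak p_nR)$ of $N_n$ maps onto the factor ring $S/JS\cong k\Gamma$. This is a commutative Laurent polynomial ring in $m$ variables. Thus $\Kdim_SN_n\ge m$, and $\Kdim S\ge n+m$ by \eqref{eq:lower}.

Finally, $e_x\gamma\mapsto\gamma^{-1}e_x$ is a $G$-equivariant anti-isomorphism from $R$ to the ring constructed from the same datum and $q^{-1}$. This gives the left Krull dimensions.
\end{proof}

\begin{example}\label{ex:small}\rm
Let $k=\mathbb F_2(q)$ be the rational function field, $L=\ZZ^2$, $\omega=\det$ and $\sigma=-1$. Let $\Gamma$ be generated by
$$\gamma=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
No nonzero power of $\gamma$ has a rational eigenvalue, so this is a datum of type $(2,1,1)$. Here
$$B=k\langle u^{\pm1},v^{\pm1}~|~uv=q^2vu\rangle,\qquad R=B[x^{\pm1};\gamma],$$
and $\sigma$ inverts $u$ and $v$ and fixes $x$. The ring $R$ has Krull dimension one. Its fixed ring $S$ has Krull dimension two, and has the chain of prime ideals
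$$0\subsetneq JS\subsetneq JS+(x-1)S.$$
\end{example}

\subsubsection*{Lattices from number fields}
It remains to construct data of large type. For odd $p$, we need number fields with few subfields. We obtain them by the classical method of prescribing factorizations modulo primes.

\begin{lemma}\label{le:field}
Let $E$ be a totally real number field, and $d\ge2$. There exists a totally imaginary extension $F$ of $E$, of degree $2d$, such that every proper subfield of $F$ is contained in $E$.
\end{lemma}

\begin{proof}
Take three distinct primes $\ell_1,\ell_2,\ell_3>2d$ that split completely in $E$. By the Chinese Remainder Theorem, there is a monic $f\in\mathcal O_E[X]$ of degree $2d$ such that
\begin{itemize}
\item modulo a prime over $\ell_1$, it is irreducible;
\item modulo a prime over $\ell_2$, it has an irreducible factor of degree $2d-1$;
\item modulo one prime over $\ell_3$, it is the product of an irreducible quadratic factor and distinct linear factors, and modulo the other primes over $\ell_3$, it is a product of distinct linear factors.
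\end{itemize}
After adding a large positive multiple of $\ell_1\ell_2\ell_3$ to $f$, no conjugate of $f$ has a real root. Then $F=E[X]/(f)$ is totally imaginary.

Let $\mathcal E$ be the set of embeddings of $F$ in $\ol\QQ$, and let $H$ be the group of permutations of $\mathcal E$ induced by the absolute Galois group of $\QQ$. Call two distinct embeddings adjacent if they agree on $E$. By the first two conditions, the Galois group of $f$ over $E$ is doubly transitive. So $H$ is transitive on adjacent pairs. By the third condition, $\ell_3$ is unramified in $F$, and a Frobenius element at $\ell_3$ acts on $\mathcal E$ as a single transposition. The transposed pair is adjacent, since $\ell_3$ splits completely in $E$. Hence $H$ contains the transposition of every adjacent pair.

Let $F_0\subset F$ be a subfield not contained in $E$. Then there are adjacent embeddings $a,b$ that differ on $F_0$. The partition of $\mathcal E$ according to the restriction to $F_0$ is preserved by $H$, in particular by the transposition of $a$ and $b$. This forces the class of $a$ to be $\{a\}$, which means that $F_0=F$.
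\end{proof}

\begin{proposition}\label{pr:data}
A datum of type $(p,n,m)$ exists in each of the following cases:\\
1) $p=2$ and $1\le m\le n$;\\
2) $p$ is odd, $n=d(p-1)$ with $d\ge2$, and $1\le m\le n/2$.
\end{proposition}

\begin{proof}
We first describe the part of the construction that is common to both cases. Let $F$ be a number field of degree $n$, and let $K=F(\delta)$ be a quadratic extension, with conjugation $x\mapsto\ol x$ and $\ol\delta=-\delta$. For a nonzero $\QQ$-linear map $\varphi:\ F\to\QQ$, put
$$L=\mathcal O_K,\qquad\omega(x,y)=\varphi\Bigl(\frac{x\ol y-\ol xy}{\delta}\Bigr).$$
This form is alternating. It is nondegenerate, because $y\mapsto(x\ol y-\ol xy)/\delta$ maps $K$ onto $F$ if $x\ne0$. After rescaling $\varphi$, it is integral on $L$. The group
$$W=\{w\in\mathcal O_K^*~|~w\ol w=1\}$$
acts faithfully on $(L,\omega)$ by multiplication. The norm $\mathcal O_K^*\to\mathcal O_F^*$ has finite cokernel, so the rank of $W$ is the difference of the ranks of these unit groups. We will take $\sigma\in W$, and let $\Gamma$ be any free abelian subgroup of rank $m$ of $W$.

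Let $w\in W$ have infinite order, and put $t=w+\ol w$. Then $w\ne\ol w$, and
\begin{equation}\label{eq:square}
c=\frac{w-\ol w}{\delta}\in F^*,\qquad c^2\delta^2=t^2-4.
\end{equation}
If $\QQ(t)=F$, then $\QQ(w)=K$, and $w$ is irreducible. So (D3) holds if $\QQ(t)=F$ for all such $w$.

1) Let $F$ be totally real of degree $n$, and let $\ell$ be a prime that splits completely in $F$. Choose a totally positive $a\in F$ with valuation $1$ at one prime $\mathfrak l$ over $\ell$, and valuation $0$ at the other primes over $\ell$. Take $\delta=\sqrt a$ and any $\varphi\neq0$. Then $K$ is totally real, and $W$ has rank $n$. Conditions (D1) and (D2) hold with $\sigma=-1$ and $L_0=\mathcal O_F$. If $\QQ(t)\ne F$, then there is a prime $\mathfrak l'\ne\mathfrak l$ of $F$ lying over the same prime of $\QQ(t)$ as $\mathfrak l$. Both are unramified, so $t^2-4$ has the same valuation at $\mathfrak l$ and $\mathfrak l'$. By \eqref{eq:square}, the first valuation is odd and the second is even, a contradiction.

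2) Let $\zeta$ be a primitive $p$-th root of unity, and $E=\QQ(\zeta+\zeta^{-1})$. Take $F=E(\alpha)$ as in Lemma~\ref{le:field}. Its degree is $n$, and $\zeta\notin F$, since $\QQ(\zeta)$ would be a proper subfield not contained in $E$. Put $K=F(\zeta)$ and $\delta=\zeta-\zeta^{-1}$. Both $F$ and $K$ are totally imaginary, so $W$ has rank $n/2$. Condition (D1) holds with $\sigma=\zeta$. Up to rescaling, let
$$\varphi\Bigl(\sum_{i=0}^{2d-1}a_i\alpha^i\Bigr)={\rm Tr}_{E/\QQ}(a_{2d-1})\qquad(a_i\in E).$$
For $x\in\QQ(\zeta)\alpha^i$ and $y\in\QQ(\zeta)\alpha^j$, we have $(x\ol y-\ol xy)/\delta\in E\alpha^{i+j}$. Hence (D2) holds with
$$L_0=L\cap\bigoplus_{i=0}^{d-1}\QQ(\zeta)\alpha^i.$$
Suppose that $\QQ(t)\ne F$. Then $t\in E$, so $c^2\in E$ by \eqref{eq:square}. Thus $E(c)$ is a proper subfield of $F$, and $c\in E$. It follows that $w=(t+c\delta)/2\in\QQ(\zeta)$. On this field, $x\mapsto\ol x$ is complex conjugation, so all conjugates of the algebraic integer $w$ have absolute value $1$. By Kronecker's Theorem, $w$ is a root of unity, a contradiction.
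\end{proof}

Theorem~\ref{th:datum} and Proposition~\ref{pr:data} together give our main result.

\begin{theorem}\label{th:main}
{\bf (Finite extensions do not preserve Krull dimension)}
Let $k$ be a field of characteristic $p>0$ that is not algebraic over $\mathbb F_p$, and let $n$ and $m$ be as in Proposition~\ref{pr:data}. There exist a simple affine noetherian domain $R$ over $k$ and a $k$-automorphism $\sigma$ of $R$, of order $p$, with the following properties:\\
1) the fixed ring $S=R^\sigma$ is affine and noetherian;\\
2) $R$ is finitely generated and projective over $S$ on both sides, and the extension is separable and Frobenius;\\
3) on the right and on the left,
$$\Kdim R=n\qquad{\it and}\qquad\Kdim S=n+m.$$
In particular, over $k$, the difference $\Kdim S-\Kdim R$ can be any positive integer.
\end{theorem}

\begin{remarks}\label{re:main}\rm
1) The $(R,S)$-bimodule $R$ is noetherian on both sides, with Krull dimension $n$ on the left and $n+m$ on the right. Yet each of the two rings has the same Krull dimension on its two sides.\\
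2) The modular hypothesis is essential. If $R$ is finite over $S=R^G$ and $|G|$ is invertible in $R$, then $I=\tr(IR)$ for every right ideal $I$ of $S$, and $\Kdim S=\Kdim R$.\\
3) In all our examples, $\Kdim S\le2\Kdim R$. We do not know whether, for finite extensions in general, $\Kdim S$ can be bounded in terms of $\Kdim R$.
\end{remarks}

\subsubsection*{Enveloping algebras and characteristic zero}
By the second remark above, fixed rings cannot provide examples that contain $\QQ$. In their place, we use translation from a singular central character of $\mathfrak{sl}_2$.

Let $F=\CC(t)$, and let $\theta$ be the $\CC$-automorphism of $F$ with $\theta(t)=t+1$. We extend $\theta$ to the algebraic closure $\ol F$, and apply it to matrices entrywise. Put
$$a=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad\tau(X)=a\,\theta(X)\,a^{-1}.$$
Then $\tau$ is a $\theta$-semilinear automorphism of $M_2(F)$, of $\mathfrak g=\mathfrak{sl}_2(F)$, and of $U=U(\mathfrak g)$. It fixes the Casimir element $\Omega=h^2+2ef+2fe$, so it also acts on
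$$T=U/(\Omega+1)U.$$
We use the following classical facts. For every $\mu\in F$, the ring $U/(\Omega-\mu)U$ is a noetherian domain, and its associated graded ring is the coordinate ring of the nilpotent cone. The Verma module $M(j)$ has annihilator $(\Omega-j(j+2))U$ \cite[Theorem 8.4.3]{DixmierBook}. The ring $T$ is simple \cite{Dixmier}, and $\Kdim U\le2$ \cite{Smith}. The last two results are proved over $\CC$. They hold over $\ol F$, which is isomorphic to $\CC$ as a field, and descend to $F$ by faithful flatness.

\begin{lemma}\label{le:periodic}
The bijection $\phi(z)=t-1/\theta(z)$ of $\PP^1(\ol F)$ has no periodic points.
\end{lemma}

\begin{proof}
Suppose that $\phi^j(z)=z$, with $j\ge1$ and $z\in\ol F$. Since $\phi^j$ is the composition of $\theta^j$ and a M\"obius transformation defined over $F$, the field $F(z)$ is mapped onto itself by $\theta^j$. The finite set of points of $\CC$ over which $F(z)/\CC(t)$ ramifies is then stable under translation by $j$, hence empty. The affine line is simply connected, so $z\in F$. Thus every periodic orbit lies in $\PP^1(F)$.

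For $z\in F$, let $\deg z$ be the number of poles of $z$ on $\PP^1(\CC)$, counted with multiplicity. Suppose that $z$ does not vanish at $t=\infty$; a pole is allowed. Then $1/\theta(z)$ is regular at $\infty$, so $\phi(z)$ has a simple pole there, and $\deg\phi(z)=\deg z+1$. The argument can be repeated, so $z$ is not periodic. Since $\phi(0)=\infty$ and $\phi(\infty)=t$, the points $0$ and $\infty$ are not periodic either. A periodic orbit must therefore consist of nonzero functions vanishing at $t=\infty$. Along such an orbit, the relation $\theta(z)=1/(t-\phi(z))$ gives $\deg z=\deg\phi(z)+1$ at every step, which is impossible.
\end{proof}

\begin{proposition}\label{pr:sl2}
$T[x^{\pm1};\tau]$ is a simple noetherian domain of Krull dimension one.
\end{proposition}

\begin{proof}
We use the standard properties of good filtrations, see \cite[Chapter 8]{MR}. Since $T$ is simple, it has no nonzero modules of finite dimension over $F$. For $I\in\mathcal I(T)$, the module $T/I$ and all its nonzero subfactors therefore have Gelfand--Kirillov dimension one. Their multiplicities are positive integers, and are additive, so $T/I$ has finite length. Hence $\Kdim T\le1$. Equality holds, because $T$ is a domain and not a division ring.

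Identify $\mathfrak g$ with its dual by means of the trace form. The associated variety of $T/I$ over $\ol F$ is a nonempty finite union of lines in the nilpotent cone. Sending a nonzero nilpotent matrix to its kernel, we view it as a nonempty finite subset $s(I)$ of $\PP^1(\ol F)$. The associated variety of a module contains those of its submodules, so \eqref{eq:w1} holds. Since $\Ker\tau(X)=a\,\theta(\Ker X)$, we have $s(\tau(I))=\phi(s(I))$. If $s(\tau^j(I))=s(I)$ with $j\ne0$, then $\phi^j$ permutes a nonempty finite set, contrary to Lemma~\ref{le:periodic}. So the action of $\ZZ$ given by $\tau$ is wandering. Now apply Theorem~\ref{th:wander}, Remarks~\ref{re:wander} and \eqref{eq:laurent}.
\end{proof}

\begin{theorem}\label{th:zero}
The simple noetherian $\CC$-algebra $R=M_2\bigl(T[x^{\pm1};\tau]\bigr)$ has Krull dimension one. It has a noetherian subalgebra $S$ of Krull dimension two, over which it is generated by four elements as a left module and as a right module.
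\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{pr:sl2} and Morita invariance. Put $B=T\ot_FM_2(F)\subset R$ and $y=(1\ot a)x$. Then $R=B[y^{\pm1};\tau\ot\tau]$. The algebra map
$$\rho:\ U\to B,\qquad\rho(X)=X\ot1+1\ot X\qquad(X\in\mathfrak g),$$
satisfies $\rho\circ\tau=(\tau\ot\tau)\circ\rho$. So, with $A=\rho(U)$, we have a noetherian subalgebra $S=A[y^{\pm1};\tau\ot\tau]$ of $R$. For $X\in\mathfrak g$, $u\in T$ and $c\in M_2(F)$,
$$Xu\ot c=\rho(X)(u\ot c)-u\ot Xc,\qquad uX\ot c=(u\ot c)\rho(X)-u\ot cX.$$
By induction on the filtration degree, the four matrix units generate $B$ as a left and as a right $A$-module. Hence they generate $R$ over $S$ on both sides.

Since $T$ is simple, $B$ acts faithfully on $M(-1)\ot_FF^2$. As a $U$-module via $\rho$, this tensor product fits in the usual exact sequence
$$0\to M(0)\to M(-1)\ot_FF^2\to M(-2)\to0.$$
Both outer terms have annihilator $\Omega U$, so
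$$\Omega^2U\subset\Ker\rho\subset\Omega U.$$
By the first inclusion and (K3), $\Kdim A\le1$, and $\Kdim S\le2$ by \eqref{eq:laurent}. By the second inclusion, $S$ maps onto the noetherian domain $(U/\Omega U)[y^{\pm1};\tau]$. This domain has the proper factor ring
$$(U/\mathfrak gU)[y^{\pm1};\tau]=F[y^{\pm1};\theta],$$
which has Krull dimension one. It follows from (K3) that $\Kdim S\ge2$.
\end{proof}

\end{document}
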